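\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\G}{{\mathcal G}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\title[Weitzenb\"ock derivations and Euler's identity]{Weitzenb\"ock derivations of nilpotency 3 and Euler's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13N15; 13A50}
\keywords{Weitzenb\"ock derivation, algebra of constants, Euler's identity}

\begin{document}

\begin{abstract}
Let $\Delta$ be a Weitzenb\"ock derivation, in characteristic zero, all of whose Jordan blocks have size~3. We give a short proof of Wehlau's theorem describing a minimal generating set for the kernel of $\Delta$. The proof is a single induction on degree. It uses only Euler's identity, four identities of degree at most three, and the fact that a rational matrix $A$ has the same kernel as $A^*A$. It also gives a procedure for writing any constant in terms of the generators.
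\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $K$ is a field of characteristic zero. A \emph{Weitzenb\"ock derivation} of a polynomial ring $R=\bigoplus_{d\ge0}R_d$ over $K$ is a $K$-derivation $\Delta$ acting on the variables by a nilpotent Jordan matrix. Its kernel $R^\Delta$, the \emph{algebra of constants}, is finitely generated \cite{We}. For Jordan blocks of size~2, generators were conjectured by Nowicki \cite{N}. Proofs were found by Khoury \cite{Kh}, Drensky and Makar-Limanov \cite{DM}, Kuroda \cite{K} and others.

For blocks of size~3, Wehlau \cite{W} gave a minimal generating set together with a rewriting algorithm. His proof polarizes, finds the Jordan form of a tensor power, counts paths in a graph, and constructs for each path a constant with a prescribed lead monomial. The same generators appear in Bedratyuk's note \cite{B2}. There the constants are identified with the covariants of several binary quadratics, and generators of the latter are quoted from Grace and Young \cite[p.~162]{GY}.

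The proof given here takes place inside $R$. It needs no polarization, monomial order, dimension count or representation theory, and it quotes nothing from invariant theory.

The closest earlier argument is that of Bedratyuk \cite[\S\S2--5]{B1} for a single Jordan block. He uses Euler's identity to build each constant from constants of lower degree, in the spirit of Gordan's method of transvectants, and we begin in the same way. His operations are defined through $\mathfrak{sl}_2$ and are not linear over the constants, so that products of generators need further attention. We use instead operators $T_k$ which are linear over the constants, and Lemma~\ref{image} reduces everything to four of their values. The step of cancelling a leading coefficient which is known by induction also occurs in \cite{DM}. The kernels of the powers of a derivation are studied as modules over the constants in \cite{F} and \cite{BCP}.

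\section{Main Theorem}

Let $R=K[x_1,y_1,z_1,\dots,x_n,y_n,z_n]$ and
$$\Delta=\sum_{i=1}^n\Bigl(x_i\pd{}{y_i}+y_i\pd{}{z_i}\Bigr).$$

\begin{theorem}[{\cite[Theorem~2.1]{W}}]\label{main}
The following polynomials form a minimal generating set $\G$ of the $K$-algebra $R^\Delta$:
\begin{enumerate}
\item $f_{(i)}=x_i$ for $1\le i\le n$;
\item $f_{(i,j)}=x_iy_j-x_jy_i$ for $1\le i<j\le n$;
\item $g_{(i,j)}=x_iz_j-y_iy_j+z_ix_j$ for $1\le i\le j\le n$;
\item $g_{(i,j,k)}=\det\begin{pmatrix}x_i&y_i&z_i\\x_j&y_j&z_j\\x_k&y_k&z_k\end{pmatrix}$ for $1\le i<j<k\le n$.
\end{enumerate}
\end{theorem}

We use these symbols with arbitrary indices; each is then zero or, up to sign, an element of $\G$. Put $Q=K[\G]$. Direct differentiation shows that $Q\subseteq R^\Delta$, and so $\Delta$ is $Q$-linear.

Here is the plan. Euler's identity recovers a homogeneous constant $h$ from the polynomials $T_k(\partial h/\partial x_k)$, for certain $Q$-linear operators $T_k$. We exhibit a $Q$-module which each $T_k$ maps into $Q$, and we show by induction that it contains $\partial h/\partial x_k$.

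\section{The Operators $T_k$}

For $1\le k\le n$ define the $Q$-linear map $T_k:R\to R$ by
$$T_k(a)=x_k\,a-y_k\,\Delta a+z_k\,\Delta^2a.$$
Let $N\subseteq R$ be the graded $Q$-module generated by
$$E=\{z_i\mid 1\le i\le n\}\cup\{y_iz_j-y_jz_i\mid 1\le i<j\le n\}.$$

\begin{lemma}\label{table}
The module $\Delta^2N$ is the ideal of $Q$ generated by the $f_{(i)}$ and the $f_{(i,j)}$. Each $T_k$ maps $N+\Delta N+Q$ into $Q$.
\end{lemma}

\begin{proof}
By $Q$-linearity, both claims follow from $T_k(1)=x_k$ and this table.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
e&\Delta e&\Delta^2e&T_k(e)&T_k(\Delta e)\\ \hline
z_i&y_i&f_{(i)}&g_{(i,k)}&f_{(k,i)}\\
y_iz_j-y_jz_i&x_iz_j-x_jz_i&f_{(i,j)}&g_{(k,i,j)}&x_ig_{(j,k)}-x_jg_{(i,k)}
\end{array}
$$
The first row restates definitions. In the second, $T_k(e)$ is the expansion of $g_{(k,i,j)}$ along its top row, and
\[
x_ig_{(j,k)}-x_jg_{(i,k)}=x_k(x_iz_j-x_jz_i)-y_k(x_iy_j-x_jy_i).\qedhere
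\]
\end{proof}

\section{Constants in the Image of $\Delta$}

\begin{lemma}\label{image}
$Q\cap\Delta R=\Delta^2N$.
\end{lemma}

\begin{proof}
Let $B$ be the $K$-algebra generated by the $g_{(i,j)}$ and the $g_{(i,j,k)}$. By Lemma~\ref{table} we have $Q=B+\Delta^2N$, so it suffices to show that $B\cap\Delta R=0$.

Interchanging $x_i$ and $z_i$ for all $i$ fixes $g_{(i,j)}$, negates $g_{(i,j,k)}$, and turns $\Delta$ into
$$D=\sum_{i=1}^n\Bigl(z_i\pd{}{y_i}+y_i\pd{}{x_i}\Bigr).$$
Hence $D$ annihilates $B$, and we need only show that $D\Delta a=0$ implies $\Delta a=0$. On each $R_d$ this says that two integer matrices have the same rank, so we may take $K=\mathbb Q$.

Give $R$ the usual (Fischer) inner product, for which the monomials are orthogonal and a monomial with exponents $\alpha_1,\dots,\alpha_{3n}$ has squared length $\alpha_1!\cdots\alpha_{3n}!$. Multiplication by a variable is adjoint to differentiation with respect to it, so $D$ is adjoint to $\Delta$. If $D\Delta a=0$, then $\langle\Delta a,\Delta a\rangle=\langle a,D\Delta a\rangle=0$, and thus $\Delta a=0$.
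\end{proof}

\section{Proof of the Main Theorem}

\begin{proof}[Proof that $\G$ generates]
Since $\Delta$ preserves degree, it suffices to show that every constant $h\in R_d$ lies in $Q$. This is clear for $d=0$. Let $d\ge1$ and assume it for $d-1$.

Put $a_k=\partial h/\partial x_k$. Differentiating $\Delta h=0$ with respect to $x_k$, $y_k$ and $z_k$ gives, in turn,
$$\Delta a_k=-\pd{h}{y_k},\qquad \Delta^2a_k=\pd{h}{z_k},\qquad \Delta^3a_k=0.$$
Euler's identity therefore reads
\begin{equation}\label{euler}
d\cdot h=\sum_{k=1}^nT_k(a_k).
\end{equation}

By the induction hypothesis and Lemma~\ref{image}, every constant in $\Delta R_{d-1}$ has the form $\Delta^2b$ with $b\in N_{d-1}=N\cap R_{d-1}$. We use this twice. First, $\Delta^2a_k$ is a constant, so $\Delta^2a_k=\Delta^2b$ with $b\in N_{d-1}$. Next, $\Delta(a_k-b)$ is a constant, so $\Delta(a_k-b)=\Delta^2c$ with $c\in N_{d-1}$. Now $a_k-b-\Delta c$ is a constant in $R_{d-1}$, and so lies in $Q$. Thus
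$$a_k\in N+\Delta N+Q.$$
By Lemma~\ref{table} each $T_k(a_k)$ lies in $Q$, and by \eqref{euler} so does $h$.
\end{proof}

\begin{proof}[Proof that $\G$ is minimal]
Give $x_i,y_i,z_i$ the \emph{weights} $1,0,-1$, and grade $R$ by weight together with the degree in each of the $n$ blocks of variables. The elements of $\G$ are nonzero and lie in distinct homogeneous components; the $f$'s have weight~1 and the $g$'s have weight~0. A redundant generator would therefore be a linear combination of products of two or more generators, with the same degree and weight as itself. There are no such products of degree~1. Those of degree~2 are the $x_ix_j$, which have weight~2. Those of degree~3 have a factor $x_i$ and hence positive weight, whereas $g_{(i,j,k)}$ has weight~0. So no generator is redundant.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
The induction is a recursive algorithm for writing $h$ as a polynomial in $\G$. To find $b$, write $\Delta^2a_k$ as a polynomial in $\G$ with all terms of degree $d-1$. The terms involving only $g$'s add up to zero, because $B\cap\Delta R=0$. Discard them, and in each remaining term replace one factor $f=\Delta^2e$ by $e$. Find $c$ from $\Delta(a_k-b)$ in the same way, and apply the algorithm to $a_k-b-\Delta c$. The table and \eqref{euler} then give the expression for $h$.
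\end{remark}

\section{Lower Degrees of Nilpotency}

This section is a supplement and is not used above. A remark in \cite[\S2]{W} proposes to treat blocks of size at most~3 by applying to $\G$ a surjection $\psi:R\to P$ which commutes with $\Delta$. Such a map need not be surjective on constants. If $P=K[u,v]$ and $\Delta=u\,\partial/\partial v$, then $\psi(y_i)\in uP$ and $\psi(x_i)\in u^2P$. Hence $\psi(\G)\subseteq u^2P$, and the constant $u$ is missed. We therefore show how this case does follow from Theorem~\ref{main}. The answer belongs to the classical theory of linear and quadratic binary forms, and we claim no novelty for it.

A block of size~1 simply adjoins a variable to the algebra of constants. So let $P=R[u_1,v_1,\dots,u_r,v_r]$ with $\Delta v_s=u_s$ and $\Delta u_s=0$.

\begin{corollary}
The algebra $P^\Delta$ is minimally generated by $\G$ and the following elements, where $e$ runs over $E$:
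\begin{enumerate}
\item $u_s$ and $L_s(e)=u_s\Delta e-v_s\Delta^2e$ for $1\le s\le r$;
\item $[s,t]=u_sv_t-u_tv_s$ for $s<t$;
\item $L_{s,t}(e)=2u_su_te-(u_sv_t+u_tv_s)\Delta e+v_sv_t\Delta^2e$ for $s\le t$.
\end{enumerate}
\end{corollary}

\begin{proof}
These elements are constants, since $\Delta^3e=0$. Give $u_s,v_s$ the weights $\frac12,-\frac12$, and put $Du_s=v_s/2$ and $Dv_s=0$. Then $\Delta D-D\Delta$ multiplies each monomial by its weight, and $\Delta$ and $D$ generate a copy of $\mathfrak{sl}_2$. We use two standard facts \cite[Ch.~VIII \S1]{Bo}. Finite-dimensional $\mathfrak{sl}_2$-modules are direct sums of irreducible ones. On an irreducible module of dimension $2w+1$, the operator $\Delta$ has one Jordan block and its kernel has weight $w$.

Let $h\in P^\Delta$ be homogeneous of degree $m_s$ in $u_s,v_s$ for each $s$. We induct on $m=\sum m_s$. Let $\pi:P\to R[u,v]$ erase the subscripts of the $u_s$ and $v_s$. Suppose that $\pi(h)=\sum_{j\le\ell}c_ju^{m-j}v^j$ with $c_j\in R$ and $c_\ell\ne0$. Then $\Delta c_j=-(j+1)c_{j+1}$ for $j<\ell$ and $\Delta c_\ell=0$. So $c_\ell$ lies in $R^\Delta\cap\Delta^\ell R$ and is a sum of constants of weight at least $\ell/2$.

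By Theorem~\ref{main}, $c_\ell$ is a linear combination of products of elements of $\G$, each with at least $\lceil\ell/2\rceil$ factors $f=\Delta^2e$. In each product replace $\lfloor\ell/2\rfloor$ of these factors by the corresponding $L_{s,t}(e)$, and one more by $-L_s(e)$ if $\ell$ is odd. Then multiply by $m-\ell$ factors $u_s$, choosing all the subscripts so that each $s$ occurs $m_s$ times. Subtracting the result from $h$ cancels the top term of $\pi(h)$. Repeating this, we may assume that $\pi(h)=0$.

Two monomials in the $u_s,v_s$ with the same degrees $m_s$ and the same image under $\pi$ are congruent modulo the ideal $J$ generated by the $[s,t]$. Hence $h\in J$. The surjection $\bigoplus_{s<t}P\to J$ given by $(h_{st})\mapsto\sum[s,t]h_{st}$ commutes with $\mathfrak{sl}_2$, and therefore splits. So $h=\sum[s,t]h_{st}$ with constants $h_{st}$ to which the induction hypothesis applies.

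For minimality, grade by weight and block degrees as before. The generators again lie in distinct components. The only products of two or more generators lying in the component of a generator are $u_sg_{(i,j)}$ and $[s,t]g_{(i,j)}$ with $i<j$. They lie in the components of $L_s(e)$ and $L_{s,t}(e)$ respectively, where $e=y_iz_j-y_jz_i$. These products have terms divisible by $y_iy_j$ and those generators do not, so no generator is redundant.
\end{proof}

\end{document}
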